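\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BR}{\mathrm{BR}}

\begin{document}

\title{Peer Prediction at Any Threshold:\\ Three Reports Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When agents compress real-valued signals into binary reports, standard peer prediction mechanisms leave the designer almost no choice of the threshold between the two reports.
Frongillo, Kash and Monroe proved this for several mechanisms. They also found numerically that collecting more reports and then merging them makes a few further thresholds available.
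We determine how many reports are needed for complete control.
For every quantile $q$ we give a three-report mechanism, independent of the signal distribution, whose threshold equilibria all separate low from high exactly at $q$.
The threshold dynamics converge to $q$ from every initial condition, with a bound that is uniform over all continuous, stochastically monotone signal distributions.

Two reports do not suffice, however many agents and tasks are used.
In the Gaussian model, a binary-report mechanism can implement a quantile other than the median for only finitely many noise levels, and beyond that model it can fail at the median as well.
For $k$ grades with prescribed quantiles, the optimal number of reports is $2k-1$.
One additional bit gives convergence under the exact best-response dynamics of the population.
\end{abstract}

\section{Introduction}

Peer prediction rewards unverifiable reports by comparing them with one another.
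Its classical guarantees assume that an agent can report everything she observes.
A grader who forms a detailed opinion of an essay and may answer only $L$ (low) or $H$ (high) is in a different position, because she must also decide where to draw the line.

\citet{fkm} model this decision with real-valued signals and threshold strategies.
They characterize the threshold equilibria of Output Agreement (OA), the Dasgupta--Ghosh mechanism (DG), and other mechanisms.
In each case the signal distribution dictates the possible thresholds, and with Gaussian signals the only finite one is the median.
As a remedy they propose a \emph{report mapping framework}: run Correlated Agreement (CA) with more than two raw reports, and then map these to $L$ and $H$.
Their numerical study shows that this produces a short list of thresholds, whose locations still depend on the unknown distribution.

We ask whether a designer who does not know the distribution can choose the threshold freely.
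She cannot name a signal value, since reports carry no information about the scale of the signals.
She can, however, name a quantile.
We show that every quantile can be implemented exactly, and we find the smallest report space that allows this.

\subsection{Motivating example: grading on a curve}

Suppose two graders' signals are jointly Gaussian with correlation $1/2$, and the teacher wants the bottom three quarters of the signals to be graded $L$.
Under DG this is not an equilibrium.
A grader at the boundary expects her peer to say $L$ with probability about $0.65$, while the DG penalty for saying $L$ is $0.75$, so she prefers $H$.
A penalty of $0.65$ would work, but that number depends on the correlation, which the teacher does not know.

We let the graders set the penalty.
Offer three reports, of which $1$ and $2$ both mean $L$, and $3$ means $H$.
A grader who says $L$ earns a bonus if her peer reports $1$, and pays a price that increases with the overall frequency of report $1$.
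The choice between $1$ and $2$ is thus a vote on the price.
We reward a vote to raise it when too many essays receive $L$, and a vote to lower it when too few do.
The price can come to rest only when exactly three quarters receive $L$.
In this example it settles near $0.36$, with about $51\%$ of the reports equal to $1$.

\subsection{Results}

In \S\ref{sec:pa} we define this mechanism, \emph{Priced Agreement} (PA).
Like DG and CA, it reads one peer report on the same task and one on an unrelated task.
For every target $q$ and every continuous, stochastically monotone distribution, threshold equilibria exist and all of them separate $L$ from $H$ at $q$, with strict incentives for the label (Theorem~\ref{thm:equil}).
In particular, the uninformative thresholds are not equilibria.
From any initial condition, the threshold $\tau_2(t)$ between the labels converges to $q$ and satisfies
\[
\int_0^\infty(\tau_2(t)-q)^2\,dt\le 5/2
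\]
(Theorem~\ref{thm:dyn}).

In \S\ref{sec:binary} we extend the Gaussian inflexibility result of \citet{fkm} from particular mechanisms to all binary-report mechanisms.
A quantile $q\ne1/2$ can be implemented for only finitely many values of the correlation (Theorem~\ref{thm:gauss}).
The proof shows that the relevant Gaussian orthant probabilities are algebraically independent.

In \S\ref{sec:beyond} we prove a lower bound for every finite report space.
Generically, each threshold that the designer prescribes requires a tie between two raw reports (Theorem~\ref{thm:count}).
Thus both the third report of PA and the indifference between its two votes are necessary.

In \S\ref{sec:richer} we show that $k$ grades with prescribed quantiles require exactly $2k-1$ raw reports (Theorem~\ref{thm:grades}).
The threshold dynamics only approximate best-response dynamics, so we also give a mechanism with $4k-2$ reports that converges under the exact population dynamics (Theorem~\ref{thm:pop}).

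\subsection{Related Work}

The signal model, the threshold dynamics, and the report mapping framework are due to \citet{fkm}, which is the closest work to ours.
Charging agents through reports on unrelated tasks comes from \citet{dg} and was extended by \citet{ca}.
Dynamics were proposed as an equilibrium refinement for peer prediction by \citet{sfp}.

Quotas are another way to control report frequencies \citep{js}.
The Enforced Agreement mechanism of \citet{zhang} imposes a quota by flipping reports of discrete signals.
\citet{chen} elicit rankings, top-$K$ sets, and tiered reports from agents with richer signals.
There an item's grade is determined by its rank within a batch.
Here it is determined by that item's signal alone, through a fixed threshold.
\citet{frongillo} studies strategies that act jointly on a batch under the Determinant Mutual Information (DMI) mechanism of \citet{dmi}.

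Our lower bounds start from the fact that expected payments on finitely many tasks are polynomials in the report distribution.
This fact also underlies the limits found by \citet{zyc}, \citet{aznag}, and \citet{kong}, which concern different questions from the location of a threshold.
The votes in PA adapt the price-setting player of \citet{ad}.
Our Lyapunov functions are inspired by the duality gap used by \citet{hs} for zero-sum games, and by potential games \citep{ms}.

\section{Priced Agreement}\label{sec:pa}

\subsection{Model}

Tasks are independent and identically distributed.
On each task, agents receive real signals with a common joint law, and any two agents' signals $(X,X')$ form an exchangeable pair.
The marginal CDF is continuous and strictly increasing on the signal range.
We measure signals by their quantiles, so that $X$ is uniform on $(0,1)$, and write
\[
P(v;x)=\Pr[X'\le v\mid X=x].
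\]
We use the hypothesis under which \citet{fkm} analyze stability.

\begin{condition}\label{cond}
For each $v\in(0,1)$, the function $P(v;\cdot)$ is continuous and strictly decreasing.
\end{condition}

It follows that $0<P(v;x)<1$ for $v,x\in(0,1)$.
Also $P(\cdot;x)$ is continuous: the monotone function $P(v-;\cdot)$ agrees almost everywhere with the continuous function $P(v;\cdot)$, and hence agrees with it everywhere.

A \emph{mechanism} has finitely many agents and tasks, and raw reports $1,\dots,m$.
It pays each agent an arbitrary function of the array of reports.
A \emph{threshold strategy} is a vector $0=\tau_0\le\tau_1\le\dots\le\tau_m=1$, under which an agent reports $r$ when $\tau_{r-1}<x\le\tau_r$.

Fix an agent and one of her tasks.
Consider her expected payment if she sees $x$ and reports $r$ on that task, while all other entries of the array follow $\tau$.
Let $U_r(x)$ be this payment, summed over the choice of task.
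We call $\tau$ a \emph{threshold equilibrium} if, for every agent and almost every $x$, the prescribed report maximizes $U_r(x)$.
When payments are additive over an agent's own reports, as in OA, DG, CA, and our mechanisms, terms not involving $r$ can be dropped and this is the usual Bayes--Nash condition.
In general it is the first-order necessary condition for equilibrium among strategies applied identically to all tasks.
Our lower bounds therefore cover such equilibria too.

\begin{definition}\label{def:implement}
A mechanism, together with a map from raw reports to $\{L,H\}$, \emph{implements} $q\in(0,1)$ on a signal distribution if it has a threshold equilibrium with the following property.
For almost every $x$, every maximizer of $U_r(x)$ is mapped to $L$ if $x<q$, and to $H$ if $x>q$.
\end{definition}

Requiring this of every maximizer excludes vacuous solutions such as a constant payment.

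\begin{definition}
\emph{Priced Agreement} with target $q$ has raw reports $1,2\mapsto L$ and $3\mapsto H$.
Let $r$ be an agent's report, $r'$ a peer's report on the same task, and $r''$ a peer's report on a task that the agent does not see.
She is paid
\[
\ones[r\ne3]\Big(\ones[r'=1]+1-\tfrac2q\,\ones[r''=1]\Big)+\ones[r=2]\big(q-\ones[r''\ne3]\big).
\]
\end{definition}

Against a threshold strategy $(\tau_1,\tau_2)$, her utilities are
\begin{equation}\label{eq:util}
U_1(x)=P(\tau_1;x)+1-\frac{2\tau_1}{q},\qquad U_2(x)=U_1(x)+q-\tau_2,\qquad U_3(x)=0 .
\end{equation}

\subsection{Equilibrium Characterization}

\begin{theorem}\label{thm:equil}
Under Condition~\ref{cond}, $(\tau_1,\tau_2)$ is a threshold equilibrium of PA if and only if
\begin{equation}\label{eq:equil}
\tau_2=q\qquad\text{and}\qquad P(\tau_1;q)=2\tau_1/q-1 .
\end{equation}
Such equilibria exist, and each of them implements $q$.
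\end{theorem}

\begin{proof}
Let $\tau$ be an equilibrium.
If $\tau_2>q$, then $U_1>U_2$, so report $2$ is unused and $\tau_1=\tau_2>q$.
But then $U_1<0$ everywhere, so everyone reports $3$, a contradiction.
If $\tau_2<q$, then $U_2>U_1$, so $\tau_1=0$.
But then $U_2>0$ everywhere, so nobody reports $3$, again a contradiction.
Hence $\tau_2=q$ and $U_1=U_2$.
This function is nonnegative below $q$ and nonpositive above it, so continuity gives \eqref{eq:equil}.

The continuous function $v\mapsto P(v;q)+1-2v/q$ is positive on $[0,q/2]$ and negative at $q$.
So \eqref{eq:equil} has a solution, and every solution has $q/2<\tau_1<q$.
At a solution, $U_1(x)=U_2(x)=P(\tau_1;x)-P(\tau_1;q)$, which is positive for $x<q$ and negative for $x>q$.
\end{proof}

\subsection{Dynamics}

Following \citet{fkm}, we let thresholds drift toward their best responses:
\begin{equation}\label{eq:dyn}
\dot\tau\in\BR(\tau)-\tau ,
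\end{equation}
where $\BR(\tau)$ is the set of threshold best responses.
We run \eqref{eq:dyn} in quantile units, because a best response may be infinite in the original signal units.

Let $b(\tau)$ be the measure of $\{x:\max(U_1(x),U_2(x))>0\}$, which is an initial interval of $(0,1)$.
The set where this maximum equals $0$ is null.
For $0<\tau_1<1$ this follows from Condition~\ref{cond}, and for $\tau_1\in\{0,1\}$ it is immediate from \eqref{eq:util}.
So $b$ is continuous by dominated convergence, and
\[
\BR(\tau)=\begin{cases}\{(b,b)\}&\tau_2>q,\\ [0,b]\times\{b\}&\tau_2=q,\\ \{(0,b)\}&\tau_2<q.\end{cases}
\]
This correspondence is upper semicontinuous with compact convex values.
Hence \eqref{eq:dyn} has a Lipschitz solution from every point of the triangle $0\le\tau_1\le\tau_2\le1$ \citep{ac}.
Our results hold for every solution.

We first isolate a calculation that will be used twice.
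In it, $w$ is the frequency of a label, $\Delta$ is its target, and $a$ is the frequency of votes to raise its price.
Write $y_\pm=\max(\pm y,0)$.

\begin{lemma}\label{lem:price}
Let $w,a$ be Lipschitz functions of time with $\dot w=\hat w-w$.
Suppose that $\dot a=\hat w-a$ when $w>\Delta$, and $\dot a=-a$ when $w<\Delta$.
Put $y=w-\Delta$, $d=\hat w-w$, and
\[
R=y_+(w-a)+\tfrac12y_+^2+y_-a .
\]
Then, for almost every time,
\[
(\Delta-\hat w)\dot a+\dot R=-\ones[y>0]\,d^2-2y_+(w-a)-2y_-a .
\]
\end{lemma}

\begin{proof}
We have $\dot y=d$ and $\Delta-\hat w=-(d+y)$.
When $y>0$, put $s=w-a$, so that $\dot a=d+s$ and $\dot s=-s$.
The left side is
\[
-(d+y)(d+s)+(ds-ys+yd)=-d^2-2ys .
\]
When $y<0$, it is $(d+y)a+(-da+ya)=2ya$.
A Lipschitz function has derivative zero almost everywhere on its zero set.
So $d=\dot R=0$ almost everywhere on $\{y=0\}$, and both sides vanish there.
\end{proof}

We will also use Barbalat's lemma: a uniformly continuous function on $[0,\infty)$ with a convergent integral tends to zero.

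\begin{theorem}\label{thm:dyn}
Under Condition~\ref{cond}, every solution of \eqref{eq:dyn} for PA satisfies
\[
\int_0^\infty(\tau_2(t)-q)^2\,dt\le\frac52\qquad\text{and}\qquad\lim_{t\to\infty}\tau_2(t)=q .
\]
Every limit point is an equilibrium, and some nonempty compact set of equilibria is Lyapunov stable.
\end{theorem}

\begin{proof}
Let $f(v)$ be the measure of $\{x:P(v;x)+1-2v/q>0\}$.
Like $b$, it is continuous.
It equals $1$ on $[0,q/2]$ and $0$ on $[q,1]$.
By \eqref{eq:util}, $b(\tau)=f(\tau_1)$ when $\tau_2\ge q$, and $b(\tau)\ge f(\tau_1)$ when $\tau_2<q$.

Apply Lemma~\ref{lem:price} with $(a,w,\hat w,\Delta)=(\tau_1,\tau_2,b,q)$, and define
\[
W(v)=\int_0^v(q-f(s))\,ds,\qquad V=W(\tau_1)+R+\tfrac12y_-^2 .
\]
We have $(b-f(\tau_1))\dot\tau_1\le0$, since the first factor vanishes if $y\ge0$, and $\dot\tau_1\le0$ if $y<0$.
Thus $W'(\tau_1)\dot\tau_1\le(q-b)\dot\tau_1$, and the lemma gives
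\[
\dot V\le-\ones[y>0]\,d^2-2y_+(\tau_2-\tau_1)-y_-(2\tau_1+b-\tau_2).
\]
There are three cases with $y\ne0$.
\begin{itemize}
\item If $y>0$ and $\tau_1\le q$, then $\tau_2-\tau_1\ge y$.
\item If $y>0$ and $\tau_1>q$, then $b=0$, so $d^2=\tau_2^2\ge y^2$.
\item If $y<0$, then either $\tau_1\ge q/2$ or $b=1$. Either way, $2\tau_1+b-\tau_2\ge q-\tau_2=y_-$.
\end{itemize}
Hence $\dot V\le-y^2$ almost everywhere.
Since $|W'|\le1$ and $0\le R+y_-^2/2\le3/2$, the range of $V$ has length at most $5/2$.
This proves the integral bound.

Barbalat's lemma, applied to $y^2$, gives $y\to0$.
Applied to $\dot y=b(\tau)-\tau_2$, it gives $b(\tau)\to q$.
Every limit point therefore has $\tau_2=q$ and $f(\tau_1)=q$, which is \eqref{eq:equil}.

Finally, $W'<0$ on $[0,q/2]$ and $W'>0$ on $[q,1]$.
So each minimizer $v$ of $W$ lies in $(q/2,q)$ and has $f(v)=q$.
The corresponding equilibria $(v,q)$ are exactly the global minimizers of $V$.
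As $V$ is continuous and nonincreasing along solutions, they form a Lyapunov stable set.
\end{proof}

In particular, the total time that the threshold spends more than $\delta$ away from its target is at most $5/(2\delta^2)$, whatever the distribution.

\subsection{A Gaussian Model}\label{sec:gauss}

In the Gaussian model, the raw signals are $X_i=\sqrt\rho\,Z+\sqrt{1-\rho}\,Z_i$, where $Z,Z_1,Z_2,\dots$ are independent standard normals and $\rho\in(0,1)$.
Let $\Phi$ and $\phi$ be the standard normal CDF and density.
In quantile units,
\[
P(v;x)=\Phi\Big(\frac{\Phi^{-1}(v)-\rho\,\Phi^{-1}(x)}{\sqrt{1-\rho^2}}\Big),
\]
so Condition~\ref{cond} holds.

\begin{corollary}
For each $q\in(0,1)$ there is a three-report mechanism that, for every $\rho$, has a unique threshold equilibrium.
This equilibrium implements $q$ and is globally asymptotically stable.
\end{corollary}

\begin{proof}
Suppose $q\ge1/2$ and use PA.
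Put $z=\Phi^{-1}(q)\ge0$ and $s=\Phi^{-1}(v)$.
The derivative of $\log\partial_vP(v;q)$ with respect to $s$ is $\rho(z-\rho s)/(1-\rho^2)$, which is nonnegative for $v\le q$.
So $P(v;q)+1-2v/q$ is convex on $[0,q]$.
It is positive at $0$ and negative at $q$, so it has exactly one zero there.
Now apply Theorems~\ref{thm:equil} and~\ref{thm:dyn}.
For $q<1/2$, use PA with target $1-q$ and reverse the order of the signals, reports, and labels.
\end{proof}

\section{Binary-Report Mechanisms}\label{sec:binary}

With two reports, DG implements the median for every $\rho$ \citep{fkm}.
No mechanism does the same for any other quantile, even if it uses many peers on each task and nonlinear statistics across tasks.

\begin{theorem}\label{thm:gauss}
Fix a binary-report mechanism, an agent, and $q\ne1/2$.
Suppose that the threshold $q$ is used in the Gaussian model.
Then either the agent is indifferent between the reports at every signal and every $\rho$, or the threshold is an equilibrium for only finitely many $\rho\in(0,1)$.
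In particular, the mechanism implements $q$ for only finitely many $\rho$.
\end{theorem}

Return to raw signal units, put $z=\Phi^{-1}(q)$, and define
\[
O_j(\rho)=\Pr[X_1,\dots,X_j\le z],\qquad N_j(\rho;x)=\Pr[X_2,\dots,X_{j+1}\le z\mid X_1=x].
\]
Write $N_j(\rho)=N_j(\rho;z)$.
The $O_j$ describe what the mechanism can observe, while the $N_j$ describe the beliefs of an agent at the threshold.
The next lemma, proved in Appendix~\ref{app:gauss}, says that there is no algebraic relation among them.

\begin{lemma}\label{lem:indep}
Let $z\ne0$ and $n\ge2$.
Every nonzero real polynomial in $O_2,\dots,O_n,N_1,\dots,N_{n-1}$ vanishes for only finitely many $\rho\in(0,1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let there be $n$ agents, where we may assume $n\ge2$.
Any payment is a multilinear polynomial in the indicators that entries of the report array equal $L$.
The expectation of each monomial factors over tasks.
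The task on which the agent sees $x$ contributes a factor $N_j(\rho;x)$, where $N_0=1$.
Every other task contributes a factor $O_j(\rho)$, where $O_0=1$ and $O_1=q$.
Hence
\[
U_L(x)-U_H(x)=\sum_{j=0}^{n-1}A_j(O_2,\dots,O_n)\,N_j(\rho;x),
\]
for polynomials $A_j$ that depend only on the mechanism and $q$.
If all the $A_j$ are zero polynomials, the agent is always indifferent.
Otherwise the right side at $x=z$ is a nonzero polynomial of the kind in Lemma~\ref{lem:indep}.
By continuity in $x$, it must vanish whenever the threshold is an equilibrium.
\end{proof}

The proof uses only the first-order condition at the threshold.
It therefore also applies when deviations are restricted to threshold strategies, as in the analysis of DMI by \citet{fkm}.
Exceptional values of $\rho$ do occur: the payment $\ones[r=L](\ones[r'=L]-N_1(\rho_0))$ implements $q$ at $\rho=\rho_0$.

The theorem concerns exact implementation.
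For $0<\epsilon<1$, consider the binary payment
\[
\ones[r=L]\big(\epsilon(\ones[r'=L]-q)+q-\ones[r''=L]\big).
\]
Its threshold equilibria solve $\tau=q+\epsilon(P(\tau;\tau)-q)$, so they lie within $\epsilon$ of $q$.
However, the part of the incentive that depends on the signal also shrinks by the factor $\epsilon$.
PA has no such parameter.

\section{Distributions beyond the Gaussian}\label{sec:beyond}

We now prove a lower bound that covers the median and larger report spaces.
A simple family of distributions is enough.
Let $\mathcal P_d$ be the set of polynomials $\Lambda$ of degree at most $d$ such that $\Lambda(0)=\Lambda(1)=0$, and such that $|\Lambda'|<1$ and $\Lambda''<0$ on $[0,1]$.
For $d\ge2$ it is an open subset of a vector space of dimension $d-1$, and it contains $x(1-x)/2$.

Each task has a uniformly random state $\theta\in\{-1,1\}$.
Given $\theta$, the signals are independent with density $1+\theta\Lambda'(x)$.
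Their marginal is uniform, and $P(v;x)=v+\Lambda(v)\Lambda'(x)$.
Since $\Lambda>0$ on $(0,1)$, Condition~\ref{cond} holds.

A \emph{cut} of a threshold strategy is a point of $(0,1)$ at which the report changes.
Fix an agent.
A cut is \emph{tied} if the reports on its two sides give her the same utility at every signal.

\begin{theorem}\label{thm:count}
Fix a mechanism with $m\ge2$ reports, a finite set $Q\subset(0,1)$, and $d\ge2m-1$.
For almost every $\Lambda\in\mathcal P_d$, every threshold equilibrium has at least as many tied cuts as it has cuts in $Q$.
\end{theorem}

\begin{proof}
Fix the number $\ell\le m-1$ of cuts $u_1<\dots<u_\ell$ and the reports used between them.
Fix also which cuts lie in $Q$, their values, and the set $S$ of indices of untied cuts.
There are finitely many such choices.
If $e$ cuts lie in $Q$, the remaining cuts range over an open subset of $\reals^{\ell-e}$.
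It suffices to show that, when $|S|>\ell-e$, an equilibrium of this type exists only for a null set of $\Lambda$.

Given $\theta$, the report probabilities are affine in the numbers $u_i$ and $\Lambda(u_i)$.
Moreover $\Pr[\theta=1\mid X=x]=(1+\Lambda'(x))/2$.
The utility difference between the two reports adjacent to $u_i$ therefore has the form
\[
A_i+B_i\Lambda'(x),
\]
where $A_i,B_i$ are polynomials in $u_1,\dots,u_\ell,\Lambda(u_1),\dots,\Lambda(u_\ell)$.
In equilibrium $A_i+B_i\Lambda'(u_i)=0$.
For $i\in S$ we must have $B_i\ne0$, since otherwise $A_i=0$ as well and the cut is tied.

On the open set where $B_i\ne0$ for all $i\in S$, consider the map
\[
(u,\Lambda)\longmapsto\big(A_i+B_i\Lambda'(u_i)\big)_{i\in S}.
\]
We have $d\ge2\ell+1$.
By Hermite interpolation, we can therefore vary any one $\Lambda'(u_i)$ while fixing the values of $\Lambda$ at $0,1,u_1,\dots,u_\ell$ and its derivatives at the other cuts.
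So the map is a submersion.
Its zero set, if nonempty, is a manifold of dimension $(\ell-e)+(d-1)-|S|<d-1$.
The projection of this manifold to $\mathcal P_d$ is null.
\end{proof}

\begin{corollary}
No binary-report mechanism implements any fixed $q$ on all distributions satisfying Condition~\ref{cond}.
With any finite report space, a mechanism that does so must rely on a tie between two raw reports for some of these distributions.
\end{corollary}

\begin{proof}
Take $Q=\{q\}$ and a generic $\Lambda$.
An implementing equilibrium has a cut at $q$, and Definition~\ref{def:implement} says that this cut is not tied.
By Theorem~\ref{thm:count} there is a second cut, which is tied.
\end{proof}

\section{Flexibility of a Richer Report Space}\label{sec:richer}

\subsection{More than two grades}

Fix $k\ge2$ and $0=q_0<q_1<\dots<q_k=1$.
The designer wants grade $j^*(x)=j$ for $x\in(q_{j-1},q_j]$, so the target frequency of grade $j$ is $\Delta_j=q_j-q_{j-1}$.
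We extend Definition~\ref{def:implement} by requiring every maximizer of $U_r(x)$ to be mapped to $j^*(x)$, for almost every $x$.

\emph{Graded PA} maps reports $2j-1$ and $2j$ to grade $j$ for $j<k$, and maps report $2k-1$ to grade $k$.
Let $c_j=(k-j)/(k-1)$.
Report $2k-1$ is paid $0$.
For $j<k$, report $2j-1$ is paid
\[
c_j\ones[r'=1]+1-\frac{2}{\Delta_j}\ones[r''=2j-1].
\]
Report $2j$ is paid the same amount plus $\Delta_j-\ones[r''\in\{2j-1,2j\}]$.
For $k=2$ this is PA.

\begin{theorem}\label{thm:grades}
A mechanism with $m$ raw reports that implements the given $k$ grades on all distributions satisfying Condition~\ref{cond} exists if and only if $m\ge2k-1$.
Under Condition~\ref{cond}, every threshold equilibrium of graded PA implements the grades.
\end{theorem}

\begin{proof}
For necessity, apply Theorem~\ref{thm:count} with $Q=\{q_1,\dots,q_{k-1}\}$.
An implementing equilibrium has $k-1$ untied cuts in $Q$, and hence at least $k-1$ further cuts.
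So it uses at least $2k-1$ reports.

For sufficiency we may take $m=2k-1$, since extra reports can be made strictly dominated.
Let $a_j$ be the frequency of report $2j-1$, and $w_j$ the frequency of grade $j$.
For $j<k$, the utilities in graded PA are
\begin{equation}\label{eq:graded}
U_{2j-1}(x)=c_jP(\tau_1;x)+1-2a_j/\Delta_j,\qquad U_{2j}(x)=U_{2j-1}(x)+\Delta_j-w_j .
\end{equation}
Consider an equilibrium and $j<k$.
If $w_j>\Delta_j$, then $a_j=w_j$.
Both utilities in \eqref{eq:graded} are then negative, so grade $j$ is unused, a contradiction.
Thus $w_j\le\Delta_j$ for all $j<k$, and so $w_k>0$.
If some $w_j<\Delta_j$, then $a_j=0$ and $U_{2j}>0$.
Grade $k$ is then unused, again a contradiction.
Hence $w_j=\Delta_j$ for all $j$, which means $\tau_{2j}=q_j$ for $j<k$.

We also have $0<\tau_1\le q_1$, because $\tau_1=0$ would give $U_1>0$ and leave grade $k$ unused.
The utility differences between distinct grades are therefore strictly monotone in $x$.
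So the optimal grade is unique at almost every signal.

It remains to construct an equilibrium.
Put
\[
p_j(v)=\frac1{k-1}\sum_{i=j}^{k-1}P(v;q_i).
\]
By the intermediate value theorem, some $a_1\in(\Delta_1/2,\Delta_1)$ satisfies $2a_1/\Delta_1-1=p_1(a_1)$.
For $1<j<k$, set $a_j=\Delta_j(1+p_j(a_1))/2$, which lies in $(0,\Delta_j)$.
Take $w_j=\Delta_j$ for all $j$.
The two reports within each grade are then tied, and the utility of grade $j$ exceeds that of grade $j+1$ by
\[
\frac{P(a_1;x)-P(a_1;q_j)}{k-1}.
\]
This is positive for $x<q_j$ and negative for $x>q_j$, so grade $j^*(x)$ is optimal.
\end{proof}

\subsection{Population dynamics}

The dynamics \eqref{eq:dyn} replace a mixture of thresholds by a single threshold, an approximation that \citet{fkm} point out.
Under the exact dynamics, the state is the population's mixed strategy $\sigma_t$, and
\begin{equation}\label{eq:pop}
\dot\sigma_t=\hat\sigma_t-\sigma_t ,
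\end{equation}
where $\hat\sigma_t$ is a best response to $\sigma_t$.
Report $1$ need no longer have a threshold of its own, so the proof of Theorem~\ref{thm:dyn} does not apply.
We recover convergence by moving the informational role of report $1$ to a separate bit.

In \emph{anchored PA}, an agent reports a pair $(s,r)$ with $s\in\{0,1\}$ and $r\in\{1,\dots,2k-1\}$.
She receives $s(s'-s'')$, plus the graded PA payment with $\ones[r'=1]$ replaced by $s'$.
Primes have the same meaning as before.
The first term is the DG payment for the \emph{anchor} $s$, up to scale and terms outside the agent's control.

Let $\alpha_t(x)$ be the probability that $s=1$ at signal $x$ under $\sigma_t$.
We take $\alpha_0$ to be nonincreasing, and let revising agents choose best responses whose anchor is nonincreasing in the signal.
The proof shows that, along such trajectories, no other anchor is a best response.

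\begin{theorem}\label{thm:pop}
Assume Condition~\ref{cond}, and let $\alpha_0$ be nonincreasing and not almost everywhere constant.
Along every solution of \eqref{eq:pop} for anchored PA, the probability that an agent's grade differs from $j^*(X)$ tends to zero.
\end{theorem}

No assumption is made about the initial grades or votes.
Nor does it matter where the anchor's threshold settles, or whether it settles at all.
The proof is in Appendix~\ref{app:pop}.

\section{Discussion}

The inflexibility found by \citet{fkm} is a property of binary reports in general, and it disappears when one report is added.
That report is enough because it gives the population an adjustable price.
Theorem~\ref{thm:count} shows that each prescribed quantile needs an adjustable quantity of this kind.

\paragraph{Other equilibria.}
Our characterization concerns symmetric threshold strategies.
It does not remove signal-independent mixed equilibria, which exist in every finite mechanism by Nash's theorem.
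Theorem~\ref{thm:pop} shows that the population reaches the intended grades from any informative monotone anchor, however weak.
We have not modeled costly effort.

\paragraph{Report size under dynamics.}
For two grades and the threshold dynamics, three reports are optimal.
For $k\ge3$ we have not proved that graded PA converges under \eqref{eq:dyn}.
For the exact population dynamics we use $4k-2$ reports, twice the number needed for implementation, and we do not know whether this factor can be removed.

\appendix

\section{Omitted Results for Binary-Report Mechanisms}\label{app:gauss}

We prove Lemma~\ref{lem:indep}.
Negating the signals and applying inclusion--exclusion replaces the $O_j$ and $N_j$ by invertible affine combinations of themselves, and replaces $z$ by $-z$.
So we may assume $z<0$.

The idea is to continue these functions to negative correlations.
The pair $O_j,N_{j-1}$ becomes singular at $\rho_j=-1/(j-1)$, where all the earlier pairs are still analytic.

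\subsection{An integral representation}

Fix $j\ge2$.
For $\rho\in(\rho_j,1)$, define $O_j$ using a standard Gaussian vector with all correlations equal to $\rho$.
By exchangeability,
\begin{equation}\label{eq:N}
N_{j-1}=\frac{\partial_zO_j}{j\,\phi(z)} .
\end{equation}
Set
\[
t=\frac z{\sqrt{1-\rho}},\qquad\varepsilon=\frac{1+(j-1)\rho}{j(1-\rho)} .
\]
Let $\xi,Z_1,\dots,Z_j$ be independent standard normals, and let $\bar Z$ be the mean of the $Z_i$.
Comparing covariances shows that $(X_i/\sqrt{1-\rho})_i$ has the law of $(Z_i-\bar Z+\sqrt\varepsilon\,\xi)_i$.
Writing $\gamma$ for the $N(0,\varepsilon)$ density, we obtain
\begin{equation}\label{eq:mu}
O_j=\mu(t,\varepsilon):=\int_0^\infty h(s)\,\gamma(s-t)\,ds ,
\end{equation}
where, for $s\ge0$,
\[
h(s)=\Pr\big[\max_i(Z_i-\bar Z)\le s\big]=(2\pi)^{-(j-1)/2}\,s^{j-1}\int_\Sigma e^{-s^2|y|^2/2}\,dy .
\]
Here $\Sigma=\{y\in\reals^j:\sum_iy_i=0,\ \max_iy_i\le1\}$ is a bounded simplex.

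The last formula extends $h$ to an entire function with no nonzero real zeros.
Each of its derivatives is bounded by $Ce^{C|s|^2}$ on $\mathbb C$, for some constant $C$, and by a polynomial on $\reals$.
By \eqref{eq:mu}, $\mu$ is real analytic for $\varepsilon>0$.
Hence $O_j$ and $N_{j-1}$ are real analytic on $(\rho_j,1)$.

Near $\rho_j$ we use $\varepsilon$ as the coordinate.
Then $t=t(\varepsilon)$ is analytic at $0$, with $t(0)<0$.
Let $\K$ be the field of real meromorphic germs at $\varepsilon=0$, viewed as functions of small $\varepsilon>0$.
We work in the fraction field of the germs of analytic functions on intervals $(0,\delta)$.
Define
\[
Y=\Phi(t/\sqrt\varepsilon),\qquad E=\sqrt\varepsilon\,\phi(t/\sqrt\varepsilon).
\]

\subsection{Local algebraic independence}

The first step is a classical argument from the theory of integration in finite terms \citep{rosenlicht}.

\begin{lemma}\label{lem:YE}
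$Y$ and $E$ are algebraically independent over $\K$.
\end{lemma}

\begin{proof}
Call a function negligible if it is $O(\varepsilon^N)$ for every $N$ as $\varepsilon\downarrow0$.
The function $E$ is positive and negligible, while every nonzero element of $\K$ is asymptotic to a constant times a power of $\varepsilon$.
By taking the lowest-order terms, any nonzero rational function over $\K$, evaluated at $E$, has the form
\begin{equation}\label{eq:lowest}
rE^i(1+\text{negligible}),\qquad r\in\K\setminus\{0\},\ i\in\mathbb Z .
\end{equation}
In particular, $E$ is transcendental over $\K$.

Differentiating in $\varepsilon$ gives $E'\in\K E$ and $Y'\in\K E$.
So $\K(E)$ is closed under differentiation and contains $Y'$.
Suppose that $Y$ is algebraic over $\K(E)$, with minimal equation $Y^d+cY^{d-1}+\dots=0$.
Differentiating gives an equation of smaller degree, so its leading coefficient $dY'+c'$ vanishes.
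Thus $Y+c/d$ is constant, and $Y\in\K(E)$.

The asymptotic expansion of the Gaussian tail gives
\[
|t|\,\frac YE\sim\sum_{i\ge0}(-1)^i(2i-1)!!\,(\varepsilon/t^2)^i .
\]
Hence \eqref{eq:lowest} holds for $Y$ with exponent $1$, and $Y/E-r$ is negligible.
Now $\varepsilon/t^2$ is an analytic coordinate at $0$, and $|t|r=-tr$ is meromorphic in it.
Its Laurent series must be the displayed series, which has radius of convergence zero.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
$O_j$ and $N_{j-1}$ are algebraically independent over $\K$.
\end{lemma}

\begin{proof}
We first treat $t$ and $\varepsilon$ as separate variables, and use the Ornstein--Uhlenbeck solution of Stein's equation \citep{barbour}.
Put
\[
S_r=t+r(s-t)+\sqrt{\varepsilon(1-r^2)}\,\xi,\qquad J=\E h(t+\sqrt\varepsilon\,\xi),\qquad g(s)=\int_0^1\E h'(S_r)\,dr .
\]
Gaussian integration by parts gives
\[
\frac d{dr}\E h(S_r)=(s-t)\,\E h'(S_r)-r\varepsilon\,\E h''(S_r).
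\]
Integrating over $r\in[0,1]$ yields $h(s)-J=(s-t)g(s)-\varepsilon g'(s)$.
Equivalently,
\[
(h(s)-J)\,\gamma(s-t)=-\frac d{ds}\big(\varepsilon g(s)\gamma(s-t)\big).
\]
Integrate over $s>0$, and write $\kappa=g(0)$.
This gives the first identity below, and differentiation in $t$ gives the second:
\begin{equation}\label{eq:matrix}
\mu=JY+\kappa E,\qquad\partial_t\mu=(\partial_tJ)\,Y+\Big(\frac{J-t\kappa}\varepsilon+\partial_t\kappa\Big)E .
\end{equation}

By the complex growth bound on $h$ and $h'$, the expectations defining $J$ and $\kappa$ converge uniformly for $(t,\sqrt\varepsilon)$ in a complex neighborhood of $(t(0),0)$.
They are even in $\sqrt\varepsilon$, so they are holomorphic in $(t,\varepsilon)$ near $(t(0),0)$.
After substituting $t=t(\varepsilon)$, all four coefficients in \eqref{eq:matrix} therefore lie in $\K$.
At $\varepsilon=0$ we have $J=h(t(0))\ne0$.

If the coefficient matrix in \eqref{eq:matrix} were singular, then $\partial_t\mu/\mu=\partial_tJ/J$ would stay bounded as $\varepsilon\downarrow0$.
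But $\mu>0$, and since $t<0$, \eqref{eq:mu} gives
\[
\partial_t\mu=\int_0^\infty h(s)\,\frac{s-t}\varepsilon\,\gamma(s-t)\,ds\ge\frac{|t|}\varepsilon\,\mu .
\]
So the matrix is invertible over $\K$.
By Lemma~\ref{lem:YE}, $\mu$ and $\partial_t\mu$ are algebraically independent over $\K$.
Finally, \eqref{eq:N} shows that $N_{j-1}$ is a nonzero $\K$-multiple of $\partial_t\mu$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:indep}}

We first show, by induction on $j$, that $O_2,N_1,\dots,O_j,N_{j-1}$ are algebraically independent over $\reals$ as functions on $(0,1)$.
A polynomial relation on $(0,1)$ extends to $(\rho_j,1)$ by analyticity.
Regard it as a relation in $O_j$ and $N_{j-1}$, with coefficients that are polynomials in the earlier functions.
These coefficients are constants if $j=2$.
If $j>2$, they are analytic on $(\rho_{j-1},1)$, which contains $\rho_j$.
In either case they belong to $\K$, so they vanish identically by Lemma~\ref{lem:local}.
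By induction they are zero polynomials.

A nonzero polynomial in our functions is thus a nonzero analytic function on $(\rho_n,1)$.
Its zeros cannot accumulate in $[0,1)$, and it remains to exclude accumulation at $1$.
Put $\beta=\sqrt{1-\rho}$ and $\eta=\sqrt{1-\beta^2}$.
Conditioning on the common Gaussian $Z$ gives $O_j=\E\,\Phi((z-\eta Z)/\beta)^j$, and therefore
\[
O_j=\Phi(z/\eta)+\int_\reals\big(\Phi(w)^j-\ones[w>0]\big)\,\frac\beta\eta\,\phi\Big(\frac{z-\beta w}\eta\Big)\,dw .
\]
The first factor in the integrand is $O(e^{-w^2/2})$.
The remaining factor is $O(e^{w^2/4})$, uniformly for small complex $\beta$ and bounded complex $z$.
So $O_j$, and by \eqref{eq:N} also $N_{j-1}$, extends analytically in $\beta$ across $0$.
The zeros therefore cannot accumulate at $\rho=1$, and there are finitely many of them. \qed

\section{Omitted Results for Population Dynamics}\label{app:pop}

We prove Theorem~\ref{thm:pop}.
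Solutions of \eqref{eq:pop} are understood in integral form, and exist by the usual Euler approximation.
Norms are $L^1$ norms on $(0,1)$, and time derivatives are taken almost everywhere.
Because payments are additive, a best response optimizes $s$ and $r$ separately.

\subsection{The anchor stays informative and slows down}

Write $K\alpha(x)=\E[\alpha(X')\mid X=x]$ and $\bar\alpha=\int\alpha$.
The operator $K$ is an $L^1$ contraction, and it is symmetric by exchangeability.
Let $\A$ be the set of nonincreasing functions $(0,1)\to[0,1]$.
It is convex and compact in $L^1$, and $\alpha_t\in\A$ for all $t$.

A nonconstant $\alpha\in\A$ is a constant plus a nonzero positive mixture of the functions $\ones[x\le v]$ with $0<v<1$.
By Condition~\ref{cond}, $K\alpha$ is then strictly decreasing.
So the anchor best response $\hat\alpha=\ones[K\alpha>\bar\alpha]$ is unique almost everywhere.
It is also continuous in $\alpha$, since $\{K\alpha=\bar\alpha\}$ is null.

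Define the potential $\Psi(\alpha)=\int\alpha K\alpha-\bar\alpha^2$, which is the covariance of $\alpha(X)$ and $K\alpha(X)$.
It is zero for constants.
It is positive for nonconstant $\alpha\in\A$, because $\alpha$ is nonincreasing and $K\alpha$ is strictly decreasing.
Along a solution,
\[
\dot\Psi=2\int(\hat\alpha-\alpha)(K\alpha-\bar\alpha)=2\Gamma(\alpha),\qquad\text{where }\Gamma(\alpha)=\int|\hat\alpha-\alpha|\,|K\alpha-\bar\alpha| .
\]
Thus $\alpha_t$ stays in the compact set $\A_0=\{\alpha\in\A:\Psi(\alpha)\ge\Psi(\alpha_0)\}$, which contains no constants.

Since $\Psi$ is bounded, $\Gamma(\alpha_t)$ is integrable.
It is also uniformly continuous in $t$, so it tends to zero.
On $\A_0$, the continuous function $\|\hat\alpha-\alpha\|$ vanishes wherever $\Gamma$ does.
Compactness now gives
\begin{equation}\label{eq:slow}
\|\dot\alpha_t\|=\|\hat\alpha_t-\alpha_t\|\to0 .
\end{equation}

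\subsection{The grades converge}

For $j<k$, let $a_j,w_j$ be the population frequencies as in \eqref{eq:graded}, and put $y_j=w_j-\Delta_j$.
The better of the two reports in grade $j$ has utility
\[
u_j(x)=c_jK\alpha(x)-p_j,\qquad p_j=2a_j/\Delta_j-1-(y_j)_- ,
\]
and $u_k=0$.
Since $K\alpha$ is strictly decreasing, the optimal grade $\hat\jmath(x)$ is unique almost everywhere and nondecreasing in $x$.
For the same reason, it depends continuously in measure on the state $(\alpha,a,w)$.
This state ranges over the compact set
\[
\mathcal X=\A_0\times\Big\{(a,w):0\le a_j\le w_j,\ \textstyle\sum_{j<k}w_j\le1\Big\}.
\]

Let $\hat w_j$ be the measure of $\{\hat\jmath=j\}$, and put $d_j=\hat w_j-w_j$.
Each pair $(a_j,w_j)$ satisfies the hypotheses of Lemma~\ref{lem:price} with target $\Delta_j$.
Let $R_j$ be the function from that lemma, and define the following continuous nonnegative functions on $\mathcal X$:
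\begin{align*}
W&=\int\big(\max_ju_j(x)-u_{j^*(x)}(x)\big)\,dx,\\
V&=W+\sum_{j<k}\Big(\frac2{\Delta_j}R_j+\frac12(y_j)_-^2\Big),\\
D&=\sum_{j<k}\big(d_j^2+(y_j)_+(w_j-a_j)+(y_j)_-a_j\big).
\end{align*}

The function $W$ is a maximum of linear functionals of $(\alpha,p)$, and it is Lipschitz in time.
At almost every time its derivative equals that of the maximizing functional, so
\[
\dot W=\sum_{j<k}(\Delta_j-\hat w_j)\,\dot p_j+\int(c_{\hat\jmath}-c_{j^*})\,K\dot\alpha .
\]
The last term is at most $\|\dot\alpha\|$.
Lemma~\ref{lem:price} accounts for the part $2\dot a_j/\Delta_j$ of $\dot p_j$, together with $2\dot R_j/\Delta_j$.
When $y_j<0$, the remaining part of $\dot p_j$ and the term $(y_j)_-^2/2$ contribute
\[
-(d_j+y_j)d_j+y_jd_j=-d_j^2 .
\]
Also $d_j=0$ almost everywhere on $\{y_j=0\}$.
Since $2/\Delta_j\ge1$, we conclude that
\begin{equation}\label{eq:Vdot}
\dot V\le-D+\|\dot\alpha\| .
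\end{equation}

We claim that $D=0$ implies $V=0$.
If $D=0$, then $\hat w=w$.
Moreover, $y_j>0$ implies $a_j=w_j$, and $y_j<0$ implies $a_j=0$.
If $y_j>0$, then $u_j<0$ everywhere, so $w_j=\hat w_j=0$, a contradiction.
Thus all $y_j\le0$, and $\hat w_k>0$.
If some $y_j<0$, then $u_j>0$ everywhere, so $\hat w_k=0$, again a contradiction.
Hence $\hat w_j=w_j=\Delta_j$ for all $j$.
As $\hat\jmath$ is nondecreasing, it equals $j^*$ almost everywhere, and $V=0$.

By compactness, for each $\epsilon>0$ there is $\delta>0$ such that $D\ge\delta$ on $\{V\ge\epsilon\}$.
By \eqref{eq:slow} and \eqref{eq:Vdot}, at all sufficiently late times we have $\dot V\le-\delta/2$ whenever $V\ge\epsilon$.
It follows that $V\to0$, and so $W\to0$.

Let $\hat e$ be the measure of $\{\hat\jmath\ne j^*\}$.
It is continuous on $\mathcal X$ and vanishes wherever $W$ does, so $\hat e\to0$ along the solution.
By \eqref{eq:pop}, the probability $e$ that an agent's grade differs from $j^*(X)$ satisfies $\dot e=\hat e-e$.
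Therefore $e\to0$. \qed

\end{document}
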